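# Degenerate multiphase flow in porous media without the total differential condition: global weak solutions and convergent schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that incompressible immiscible flow of any number of phases in a porous medium has global weak solutions for general degenerate relative permeabilities. The capillary pressures derive from a convex energy, as in the standard three-phase model. They may be unbounded and may jump between rock types. We prove that a discontinuous Galerkin method of arbitrary degree and the classical upstream finite volume scheme converge, along subsequences, to such solutions. No regularity of the solution is assumed. We also prove weak–strong uniqueness. The main tool is a substitute for the global pressure that exists without any compatibility between mobilities and capillary pressures.

## 1. Introduction

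Let $N\ge2$, $\Delta=\{s\in[0,1]^N:\sum_i s_i=1\}$ and $Q=\Omega\times(0,T)$. The saturations $s:Q\to\Delta$ and pressures $p=(p_1,\dots,p_N)$ satisfy
$$
\phi\,\partial_ts_i+\operatorname{div}u_i=q_i(s),\qquad u_i=-\lambda_i(s)\kappa(\nabla p_i-\rho_ig),\qquad p_i-p_j=\pi_{ij}(s).\tag{1.1}
$$
We impose $s(0)=s^0$, $p=p^D$ on $\Gamma_D\subset\partial\Omega$, and $u_i\cdot n=0$ on the rest of $\partial\Omega$. The mobility $\lambda_i$ vanishes where phase $i$ is absent. The energy estimate therefore bounds only $\sum_i\lambda_i|\nabla p_i|^2$, and no individual pressure gradient.

### 1.1 Previous results

For **two phases** the degeneracy is handled by the global pressure [CJ]. Weak solutions exist [KL, AD], including for discontinuous capillary pressure [CP]. Upstream schemes converge [EHM, GRC]. With several rock types, convergence is known for schemes that treat the interfaces specially, such as [BCH], and for the unmodified upstream scheme applied to Richards' equation [BCET].

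For **three or more phases**, the classical global pressure exists only if $\sum_i\lambda_i\,dp_i/\sum_i\lambda_i$ is an exact differential. This is the *total differential condition* [CJ, Ch], which the usual models do not satisfy. The best results I know are the following.

- Fabrie and Saad [FS] prove existence under that condition. Shelukhin [Sh] treats data with a triangular capillary diffusion tensor.
- Cancès, Gallouët and Monsaingeon [CGM] remove the condition when the relative permeabilities are *linear*, the permeability is smooth and the domain is convex. They note that their optimal transport method is confined to the linear case, whereas engineering models are generally convex. The upstream scheme is studied in the linear case in [CGLM].
- Sosa Jones, Riviere and Cappanera [SRC] describe the convergence of numerical methods for three-phase flow as an open problem. They obtain error estimates for a discontinuous Galerkin (DG) method. They assume a smooth solution, mobilities bounded away from zero, and a bound $\|\nabla p_c(s)-\nabla p_c(s')\|_{L^2}\le L\|s-s'\|_{L^2}$ on the capillary pressures.

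### 1.2 Assumptions

Write $U_i=\{s\in\Delta:s_i>0\}$ and $\mathbf 1=(1,\dots,1)$, and let $e_i$ be the unit vectors of $\mathbb R^N$.

**(A1) Medium and data.** $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, is a bounded connected Lipschitz domain. It is partitioned into finitely many Lipschitz subdomains $O$, called *rocks*, with interface $\Gamma=\Omega\cap\bigcup\partial O$. The porosity $\phi$ and the symmetric tensor $\kappa$ are measurable, bounded and uniformly positive. The densities $\rho_i$ and gravity $g$ are constant, $p^D\in C^1(\mathbb R^d)^N$, and $s^0:\Omega\to\Delta$ is measurable. The set $\Gamma_D$ is relatively open and possibly empty. The $C^1(\mathbb R^d)$ functions vanishing on it are dense in $H^1_D=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$.

The functions $\lambda$, $F$, $\theta$ below may differ from rock to rock.

**(A2) Mobilities.** Each $\lambda_i$ is continuous on $\Delta$, positive on $U_i$, and zero where $s_i=0$.

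**(A3) Capillarity.** There is a continuous, strictly convex $F:\Delta\to\mathbb R$ such that
$$
\pi_{ij}(s)=\lim_{t\downarrow0}\frac{F(s+t(e_i-e_j))-F(s)}t\in[-\infty,\infty)\qquad(s\in U_j),
$$
and $\pi_{ij}=-\pi_{ji}$ on $U_i\cap U_j$.

**(A4) Wells.** The sources are $q_i(s)=q_i^+-\theta_i(s)q^-$, with $0\le q_i^+,q^-\in L^\infty(Q)$. The map $\theta:\Delta\to\Delta$ is continuous and $\theta_i(s)\le Cs_i$. Put $q_{\rm tot}=\sum_i q_i^+-q^-$. If $\Gamma_D=\emptyset$, we set $p^D=0$ and assume $\int_\Omega q_{\rm tot}=0$ for a.e. $t$ and $\int_\Omega s_i^0>0$ for all $i$.

The standard liquid–vapor–aqueous model has $p_v-p_\ell=p_{c,v}(s_v)$ and $p_\ell-p_a=p_{c,a}(s_a)$. It satisfies (A3) with
$$F=\int_0^{s_v}p_{c,v}-\int_0^{s_a}p_{c,a}$$
whenever $p_{c,v}$ and $-p_{c,a}$ are continuous, strictly increasing and integrable on $(0,1)$. Assumption (A2) covers Corey and Stone I permeabilities, after normalizing constant residual saturations.

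For example, the capillary pressures and permeabilities $k_{r\ell}=s_\ell(s_\ell+s_a)(1-s_a)$, $k_{rv}=s_v^2$, $k_{ra}=s_a^2$ used in the tests of [SRC] satisfy (A2) and (A3). They violate the total differential condition. With $\lambda_t=\sum_i\lambda_i$, that condition reads $\partial_{s_a}(\lambda_v/\lambda_t)p_{c,v}'=-\partial_{s_v}(\lambda_a/\lambda_t)p_{c,a}'$. For $s_a=0$ and $0<s_v<1$, only the right side vanishes.

### 1.3 Results

Assume (A1)–(A4). Weak solutions are defined in Section 3, and the schemes in Section 4. The schemes have mesh size $h$, time step $\tau$ and a mobility floor $\varepsilon\in[0,1]$.

**Theorem 1 (existence).** *For every $T>0$, problem (1.1) has a weak solution.*

**Theorem 2 (convergence).** *Let the domain and rocks be polytopal. Consider either the DG scheme of any degree $k\ge1$ or, for scalar $\kappa$, the upstream finite volume (FV) scheme.*

*(a) Discrete solutions exist for all $h,\tau,\varepsilon>0$. The FV scheme is also solvable for $\varepsilon=0$ in each of these cases:*

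- *(E1) all $\pi_{ij}$ are bounded;*
- *(E2) there is a phase $w$ such that, in every rock, all $\pi_{wj}$ are bounded above and equal $-\infty$ where $s_w=0$.*

*(b) Let $h,\tau,\varepsilon\to0$ with no relation between them, allowing $\varepsilon=0$. Every sequence of discrete solutions has a subsequence converging to a weak solution:*
$$
s_h\to s\ \text{ in }L^r(Q)\ (r<\infty),\qquad u_{i,h}\rightharpoonup u_i\ \text{ in }L^2(Q),\qquad s_{i,h}p_{i,h}\rightharpoonup s_ip_i\ \text{ in }L^1(Q).
$$

Case (E2) is that of integrable Brooks–Corey or van Genuchten curves, with $w$ the wetting phase.

**Theorem 3 (weak–strong uniqueness).** *Suppose also that, in the interior of $\Delta$, $F$ is $C^3$ with positive definite Hessian and $\lambda,\theta$ are locally Lipschitz. Let $(\bar s,\bar p)$ be a strong solution, with Lipschitz pressures and saturations bounded away from zero (see Section 7). Then every weak solution satisfies*
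$$\|s(t)-\bar s(t)\|_{L^2}\le C\|s^0-\bar s(0)\|_{L^2}\qquad(0\le t\le T).$$
*In particular, if $s^0=\bar s(0)$, the whole sequence $s_h$ in Theorem 2 converges to $\bar s$.*

To my knowledge, Theorems 1 and 2 are new already for three phases in a single rock. With several rocks, Theorem 2 appears to be new even for two phases.

**Method.** The energy controls any function of $p$ that does not depend on $p_i$ where phase $i$ is nearly absent. We call such functions *tame*. We show that they contain partitions of unity on $\Delta$. This gives both compactness of the saturations and a replacement for the global pressure.

**Scope.** I prove neither uniqueness among weak solutions nor convergence rates. Mobilities that vanish inside $\Delta$, as in Stone II, are not covered. The DG scheme is fully implicit and differs from the sequential scheme of [SRC]. In the linear case, [CGM] also allows smooth dependence of $F$ on $x$ and obtains $H^1$ phase pressures, which I do not claim.

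## 2. Tame functions

In this section we fix one rock. For $p\in\mathbb R^N$ let
$$F^*(p)=\max_{s\in\Delta}\,(p\cdot s-F(s)),$$
and let $S(p)$ be the unique maximizer. Put $m(p)=\max_ip_i$ and $B=\max F-\min F$.

The function $F^*$ is nondecreasing in each variable and has gradient $S$. We have $S(p+c\mathbf 1)=S(p)$, and lowering the pressure of an absent phase does not change $S(p)$. The range of $S$ contains the interior of $\Delta$, because $F$ has subgradients there.

**Lemma 2.1.**

(a) *For each $r>0$ there is $\eta>0$, independent of $p$, such that $p\cdot s-F(s)\ge F^*(p)-\eta$ implies $|s-S(p)|<r$. In particular, $S$ is continuous.*

(b) *$\pi_{ij}$ is upper semicontinuous on $U_j$, and finite and continuous on $U_i\cap U_j$. On $U_j\cap U_k$ we have $\pi_{ik}=\pi_{ij}+\pi_{jk}$.*

(c) *Let $s=S(p)$. If $s_j>0$, then $p_i-p_j\le\pi_{ij}(s)$, with equality if also $s_i>0$. Moreover, $\sum_is_i(m(p)-p_i)\le B$.*

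*Proof.* (a) By compactness and strict convexity, there is $\gamma>0$ with $\frac12F(a)+\frac12F(b)-F(\frac{a+b}2)\ge\gamma$ whenever $|a-b|\ge r$. If $\eta<2\gamma$ and $|s-S(p)|\ge r$, the midpoint of $s$ and $S(p)$ would give a value above $F^*(p)$.

(b) Locally, $\pi_{ij}$ is an infimum of continuous difference quotients, hence upper semicontinuous. Antisymmetry then gives finiteness and continuity. Convexity gives $\pi_{ik}\le\pi_{ij}+\pi_{jk}$ and $\pi_{ij}\le\pi_{ik}+\pi_{kj}$, and together these give the identity.

(c) Compare $s$ with $s+t(e_i-e_j)$, and with a vertex $e_k$ for which $p_k=m(p)$. ∎

Let $C_c(U_i)$ denote the continuous functions on $\Delta$ that vanish near $\{s_i=0\}$.

**Definition.** A function $G\in C^1(\mathbb R^N)$ is *tame* if, for each $i$,
$$\partial_iG=(D_iG)\circ S\quad\text{for some }D_iG\in C_c(U_i).$$
Let $\mathcal A=\{f\in C(\Delta):f\circ S\text{ is tame}\}$, and write $D_if=D_i(f\circ S)$.

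Since $S$ has dense range, $D_iG$ is unique and $\operatorname{supp}D_if\subset\operatorname{supp}f$. Tame functions are Lipschitz, and (A2) gives
$$|D_iG|\le C_G\,\lambda_i.\tag{2.1}$$
A smooth function of finitely many elements of $\mathcal A$ belongs to $\mathcal A$. Also,
$$f\in\mathcal A,\quad \operatorname{supp}f\subset U_i\cap U_j\quad\Longrightarrow\quad f\pi_{ij}\in\mathcal A,\tag{2.2}$$
as one sees by differentiating $(f\pi_{ij})(S(p))=f(S(p))(p_i-p_j)$.

**Proposition 2.2.** *For each $a\in\Delta$ and each neighborhood $V$ of $a$ in $\Delta$, there is $b\in\mathcal A$ with $b\ge0$, $b(a)>0$ and $\operatorname{supp}b\subset V$. Consequently, $\mathcal A$ contains a partition of unity subordinate to any finite open cover of $\Delta$, and $\mathcal A$ is dense in $C(\Delta)$.*

*Proof.* We use downward induction on the cardinality of $I=\{i:a_i>0\}$. Choose $r>0$ so that
$$\mathcal B=\{s\in\Delta:|s-a|\le r\}\subset V\cap\bigcap_{i\in I}U_i,$$
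and let $\Sigma=\{s\in\Delta:|s-a|=r\}$. On $\mathcal B$ define the continuous function
$$\Phi(s)=\sum_{i,j\in I}\big(\pi_{ij}(s)-\pi_{ij}(a)\big)^2,$$
and put $Z=\Sigma\cap\{\Phi=0\}$.

Every $s\in Z$ has more than $|I|$ positive components. Otherwise $s$ and $a$ would be distinct points in the relative interior of the same face of $\Delta$. There $F$ is differentiable, being convex with two-sided derivatives in a spanning set of directions. Its gradients at $s$ and $a$ would agree, contradicting strict convexity. In particular, $Z$ is empty if $|I|=N$, which starts the induction.

Apply the induction hypothesis at the points of $Z$, with neighborhood $\Delta\setminus\{a\}$. By compactness we obtain $f\in\mathcal A$ with $f\ge0$, $f(a)=0$ and $f>1$ on $Z$. If $Z$ is empty, take $f=0$. Since $\Phi>0$ on the compact set $\Sigma\cap\{f\le1\}$, we have $H:=f+M\Phi>1$ on $\Sigma$ for large $M$. Also $H(a)=0$.

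Take a smooth $\beta\ge0$ with $\beta(0)=1$ and $\beta=0$ on $[\frac12,\infty)$. Set $b=\beta(H)$ on $\mathcal B$ and $b=0$ elsewhere. Its support is a compact subset of $\mathcal B\setminus\Sigma$. On the open set $S^{-1}(\mathcal B\setminus\Sigma)$, Lemma 2.1(c) gives
$$b(S(p))=\beta\Big(f(S(p))+M\sum_{i,j\in I}(p_i-p_j-\pi_{ij}(a))^2\Big).$$
Hence $b\circ S$ is $C^1$, and its partial derivatives are continuous functions of $S(p)$ supported in $\mathcal B$. For $k\in I$ we have $\mathcal B\subset U_k$. For $k\notin I$ the derivative is $\beta'(H)D_kf$, which vanishes near $\{s_k=0\}$. So $b\in\mathcal A$.

Normalizing finite sums of such functions gives partitions of unity, and density follows. ∎

Fix a partition of unity $\chi_1,\dots,\chi_N\in\mathcal A$ with $\operatorname{supp}\chi_j\subset U_j$. With the convention $0\cdot\infty=0$, used throughout, define
$$P(p)=\sum_j\chi_j(S(p))\,p_j,\qquad \omega_i(s)=\sum_j\chi_j(s)\,\pi_{ij}(s).$$
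The function $P$ replaces the global pressure. It does not depend on the mobilities.

**Proposition 2.3.** *$P$ is tame and $0\le m-P\le C$. Each $\omega_i:\Delta\to[-\infty,\infty)$ is upper semicontinuous, bounded above, and finite and continuous on $U_i$. The product $s_i\omega_i(s)$ is continuous on $\Delta$. Finally,*
$$p_i\le P(p)+\omega_i(S(p)),\quad\text{with equality if }S_i(p)>0.\tag{2.3}$$

*Proof.* Since $\sum_jD_k\chi_j=0$, we have
$$\partial_kP=\Big(\chi_k+\sum_j\pi_{jk}D_k\chi_j\Big)\circ S.$$
Each $D_k\chi_j$ has compact support in $U_j\cap U_k$, so $P$ is tame. The bound on $m-P$ follows from $\chi_j\le Cs_j$ and Lemma 2.1(c), which also gives (2.3).

By Lemma 2.1(b), $\omega_k$ is continuous on $U_k$, and $\omega_i=\pi_{ik}+\omega_k$ there. This gives upper semicontinuity, hence the upper bound. If $s_i>0$ and $s_k\ge1/N$, convexity gives
$$s_i\pi_{ik}(s)\ge F(s)-F(s+s_i(e_k-e_i)).$$
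The right side tends to zero uniformly as $s_i\to0$. Hence $s_i\omega_i(s)\to0$. ∎

Let $\mathcal G=\{cP+f\circ S:c\in\mathbb R,\ f\in\mathcal A\}$. By (2.2), this space does not depend on the choice of the $\chi_j$.

For $\delta>0$, choose $\zeta\in\mathcal A\cap C_c(U_i)$ equal to $1$ on $\{s_i\ge\delta\}$. By (2.2) and (2.3),
$$G_i^\delta:=P+(\zeta\omega_i)\circ S\in\mathcal G,\qquad G_i^\delta(p)=p_i\ \text{ if }S_i(p)\ge\delta.\tag{2.4}$$

The next lemma is what makes upstream weighting work for any number of phases. It uses only the mobilities at the higher pressure.

**Lemma 2.4.** *Let $G\in\mathcal G$ and $\eta>0$. For $r\le p$ componentwise, put $s=S(p)$ and $\Lambda=\sum_i\lambda_i(s)(p_i-r_i)$. Then*
$$|G(p)-G(r)|\le C\Lambda,\qquad\Big|G(p)-G(r)-\sum_iD_iG(s)(p_i-r_i)\Big|\le\eta\Lambda+C_\eta\Lambda^2.$$

*Proof.* Fix $k$ with $s_k\ge1/N$, so that $m(p)-p_k\le NB$.

We first show that $S(r)-s\to0$ uniformly as $\Lambda\to0$. Let $0<\delta<1/N$ and $J=\{i:s_i<\delta\}$. If $\Lambda$ is small enough, depending only on $\delta$, then $p_i-r_i\le\delta$ for all $i\notin J$. Let $\hat s$ be obtained from $s$ by moving the mass of all components in $J$ to component $k$. Then $|\hat s-s|\le2N\delta$ and
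$$r\cdot\hat s\ge p\cdot\hat s-\delta\ge p\cdot s-(N^2B+1)\delta.$$
Since $F$ is uniformly continuous and $F^*(r)\le F^*(p)$, we get $r\cdot\hat s-F(\hat s)\ge F^*(r)-o(1)$ as $\delta\to0$. Lemma 2.1(a) proves the claim.

The claim also applies to every $z$ in the segment $[r,p]$. Each $D_iG$ is uniformly continuous and vanishes near $\{s_i=0\}$. Hence there is $\Lambda_0>0$ such that $\Lambda\le\Lambda_0$ implies
$$|D_iG(S(z))-D_iG(s)|\le\eta\lambda_i(s).$$
Integrating along the segment and using (2.1) proves both bounds in this case.

For $\Lambda>\Lambda_0$, note that $G-cm$ is bounded for some $c$, and that
$$0\le m(p)-m(r)\le NB+p_k-r_k\le C(1+\Lambda).$$
Both left sides are therefore at most $C(1+\Lambda)$, which suffices. ∎

## 3. Weak solutions

From now on, $S,P,\omega_i,\mathcal A,\mathcal G$ refer to the rock in which they are evaluated. For a pair $(s,p)$ and $G=cP+f\circ S\in\mathcal G$, put
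$$\widehat G=c\sum_j\chi_j(s)p_j+f(s).$$
This involves only the pressures of phases that are present. It equals $G(p)$ when $s=S(p)$.

**Definition.** A *weak solution* is a measurable pair $s:Q\to\Delta$, $p:Q\to[-\infty,\infty)^N$, with $t\mapsto s(t)$ weakly continuous in $L^2(\Omega)$, satisfying (W1)–(W5).

**(W1) Capillarity.** Almost everywhere on $\{s_j>0\}$, $p_j$ is finite and $p_i-p_j=\pi_{ij}(s)$ for all $i$.

**(W2) Pressure gradients.** There are vector fields, denoted $\nabla p_i$, with $\lambda_i(s)^{1/2}\nabla p_i\in L^2(Q)$, such that for each rock $O$ and each $G\in\mathcal G$,
$$\widehat G\in L^2(0,T;H^1(O)),\qquad\nabla\widehat G=\sum_iD_iG(s)\nabla p_i.$$

**(W3) Conservation.** With $u_i=-\lambda_i(s)\kappa(\nabla p_i-\rho_ig)$, for all $t$ and all $\psi\in H^1_D$,
$$\int_\Omega\phi\,(s_i(t)-s_i^0)\psi=\int_0^t\!\!\int_\Omega\big(u_i\cdot\nabla\psi+q_i(s)\psi\big).$$

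**(W4) Boundary and interface conditions.** On $\Gamma_D$ we have $s=S(p^D)$, and $p_i=p_i^D$ wherever $s_i>0$. On $\Gamma$, the traces from the two sides satisfy
$$s_i^+>0\ \Rightarrow\ p_i^+\le p_i^-,\qquad s_i^->0\ \Rightarrow\ p_i^-\le p_i^+.$$

**(W5) Energy inequality.** With $E(s)=\int_\Omega\phi\,(F(s)-p^D\cdot s)$, for all $t$,
$$E(s(t))\le E(s^0)+\int_0^t\!\!\int_\Omega\Big(\sum_iu_i\cdot(\nabla p_i-\nabla p_i^D)+q(s)\cdot(p-p^D)\Big).$$

Three points need explanation.

*Gradients.* Condition (W1) says that $p_i=\widehat P+\omega_i(s)$. By (2.4), on $\{s_i>\delta\}$ the pressure $p_i$ coincides with the Sobolev function $\widehat{G_i^\delta}$, and $\nabla p_i$ is the gradient of that function. So the fluxes are determined by $(s,p)$. This parallels the definition of gradients through truncations in [BBG].

*Traces.* Take $f_n\in\mathcal A^N$ converging uniformly to the identity of $\Delta$. The traces of $f_n(s)$ are Cauchy in $L^\infty(\partial O\times(0,T))$, and their limit defines the trace of $s$. Approximating $f\in\mathcal A$ by smooth functions of $f_n$ shows that $\operatorname{tr}f(s)=f(\operatorname{tr}s)$. The trace of $p_i$ means $\operatorname{tr}\widehat P+\omega_i(\operatorname{tr}s)$.

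Thus (W4) makes $p_i$ continuous across $\Gamma$ when phase $i$ is present on both sides. If it is present on one side only, its pressure cannot exceed the entry pressure of the other side. This is the $N$-phase form of the condition in [CP].

*Wells.* We have $q(s)\cdot p=q_{\rm tot}\widehat P+W(s)$, where
$$W(s)=\sum_iq_i^+\omega_i(s)-q^-\sum_i\theta_i(s)\omega_i(s).$$
By (A4) and Proposition 2.3, $W$ is bounded above and upper semicontinuous in $s$. For $p\in\mathbb R^N$, (2.3) gives
$$q(S(p))\cdot p\le q_{\rm tot}P(p)+W(S(p)).\tag{3.1}$$

## 4. The schemes

The meshes resolve the rocks and $\Gamma_D$. Sums over faces $\sigma=K|L$ run over interior and Dirichlet faces. The normal $n_\sigma$ points from $K$ to $L$, and $[v]=v_K-v_L$. Let $V_h$ be the piecewise polynomials of degree at most $k$, let $\nabla_h$ be the cellwise gradient, and let $(\cdot,\cdot)$ be the $L^2(\Omega)$ product.

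Put $t_n=n\tau$, where $T/\tau$ is an integer. Both schemes seek $p^n=p_h^D+\tilde p^n$, with $\tilde p^n\in V_h^N$, such that $s^n=S(p^n)$ satisfies
$$(\phi(s_i^n-s_i^{n-1}),v)+\tau\,a_i(p^n;v)=\int_{t_{n-1}}^{t_n}(q_i(s^n),v)\,dt\qquad\forall v\in V_h,\ \forall i.\tag{4.1}$$
Integrals are exact. Both schemes are locally conservative, and $s^n\in\Delta$ pointwise.

On a Dirichlet face, $L$ denotes the exterior. There $v_L=0$ and $\tilde p_L=0$, while $p_L$ is the discrete boundary datum and $s_L=S(p_L)$. If $\Gamma_D=\emptyset$, adding $c\mathbf 1$ to $p^n$ does not affect (4.1), and we normalize by $\int_\Omega P(p^n)=0$.

For the lengths $d_\sigma$ specified below, set $|v|_J^2=\sum_\sigma d_\sigma^{-1}\|[v]\|_{L^2(\sigma)}^2$. In both schemes $d_\sigma\le2h$ and $\sum_\sigma|\sigma|d_\sigma\le C$.

**DG scheme ($k\ge1$).** The meshes are conforming, simplicial and shape regular, and $d_\sigma=\operatorname{diam}\sigma$. Let $p_h^D$ be the continuous piecewise affine interpolant of $p^D$. Define the lifting $Rv\in V_h^d$ by
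$$(Rv,w)=\sum_\sigma\int_\sigma[v]\{w\}\cdot n_\sigma\qquad\forall w\in V_h^d,$$
where $\{w\}$ is the average of the traces, or the inner trace on $\Gamma_D$. It satisfies $\|Rv\|_{L^2}\le C|v|_J$ [DE]. Fix any $\alpha>0$ and set
$$\mu_i=\lambda_i(S(p))+\varepsilon,\qquad y_i=\nabla_hp_i-R\tilde p_i-\rho_ig,\qquad\kappa_h=\kappa.$$
The form $a_i$ and the dissipation $\mathcal D$ are
$$a_i(p;v)=(\mu_i\kappa y_i,\nabla_hv-Rv)+\alpha\sum_\sigma d_\sigma^{-1}\int_\sigma[\tilde p_i][v],\qquad\mathcal D=\sum_i\big((\mu_i\kappa y_i,y_i)+\alpha|\tilde p_i|_J^2\big).$$
Discretizing the dual variable $p$ follows the entropy-variable approach to cross-diffusion systems, as in [GJP].

**FV scheme ($k=0$).** The meshes are admissible in the sense of [EGH]: cells are convex, with interior centers $x_K$ such that $x_L-x_K=d_\sigma n_\sigma$. On a Dirichlet face, $x_L\in\sigma$ and $p_L=p^D(x_L)$. Let $p_h^D|_K=p^D(x_K)$, and put
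$$Y_{i,\sigma}=p_{i,L}-p_{i,K}-\rho_ig\cdot(x_L-x_K).$$
The *upstream* state $s_\sigma^{(i)}$ is $s_L$ if $Y_{i,\sigma}>0$, and $s_K$ otherwise. Let $\mu_{i,\sigma}=\lambda_i(s_\sigma^{(i)})+\varepsilon$, using the mobility of the upstream rock. Set
$$a_i(p;v)=\sum_\sigma\frac{\kappa_\sigma|\sigma|}{d_\sigma}\mu_{i,\sigma}Y_{i,\sigma}(v_L-v_K),\qquad\mathcal D=\sum_{i,\sigma}\frac{\kappa_\sigma|\sigma|}{d_\sigma}\mu_{i,\sigma}Y_{i,\sigma}^2.$$
For $\varepsilon=0$ this is the classical fully implicit scheme with phase-by-phase upstream weighting.

The *diamond* of $\sigma$ is the union of the cones over $\sigma$ with apexes $x_K$ and $x_L$. Its volume is $|\sigma|d_\sigma/d$. On it, let $\kappa_h,\mu_i,s^{(i)}$ take their face values and, following [EG], set
$$y_i=d\,\frac{Y_{i,\sigma}}{d_\sigma}\,n_\sigma,\qquad M_h=d\,n_\sigma\otimes n_\sigma.$$
The diamonds cover $\Omega$ except for a boundary layer of volume $O(h)$, where we set these fields to zero. Then $\mathcal D=d^{-1}\sum_i(\mu_i\kappa_hy_i,y_i)$.

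We assume that the $\kappa_\sigma$ obey the same bounds as $\kappa$ and that $\kappa_h\to\kappa$ in $L^1$. The usual harmonic means do so when $\kappa$ is piecewise continuous.

We will use
$$M_h\rightharpoonup I\quad\text{weakly-}*\text{ in }L^\infty(\Omega).\tag{4.2}$$
To see this, take $\xi\in\mathbb R^d$, $v|_K=\xi\cdot x_K$ and $w\in C_c^1(\Omega)^d$. Then
$$-\int_\Omega v\operatorname{div}w=\sum_\sigma(v_L-v_K)\int_\sigma w\cdot n_\sigma=\int_\Omega M_h\xi\cdot w+O(h),$$
and the left side tends to $\int_\Omega\xi\cdot w$.

**Conforming variant.** To prove Theorem 1 on Lipschitz domains, we use the DG formulas with $p_h^D=p^D$ and with increasing finite-dimensional spaces $V_h\subset H_D^1$ whose union is dense. These spaces contain the constants if $\Gamma_D=\emptyset$. All pressure jumps and liftings then vanish. The DG proofs below apply with the quantity $j_\sigma$ replaced by zero on $\Gamma\cup\Gamma_D$, and with $H^1$ projections of test functions in place of interpolants.

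## 5. Estimates and solvability

Let $p\in p_h^D+V_h^N$, $s=S(p)$ and $u_i=-\mu_i\kappa_hy_i$. Unless stated otherwise, constants are independent of $p,h,\tau,\varepsilon$. On each face define
$$j_\sigma=d_\sigma+\sum_i\Big(\lambda_i(s_K)(p_{i,K}-p_{i,L})_++\lambda_i(s_L)(p_{i,L}-p_{i,K})_+\Big).$$

**Lemma 5.1.** *For each rock $O$, each $G\in\mathcal G$ and each $f\in\mathcal A$,*
$$\|\nabla_hG(p)\|_{L^2(O)}^2+\sum_\sigma d_\sigma^{-1}\|j_\sigma\|_{L^2(\sigma)}^2\le C(1+\mathcal D),\tag{5.1}$$
$$|G(p_K)-G(p_L)|\le Cj_\sigma\quad(\sigma\subset\overline O,\ \sigma\not\subset\overline\Gamma),\qquad|P(p_K)-P(p_L)|\le C(1+j_\sigma)\quad(\sigma\subset\overline\Gamma),\tag{5.2}$$
$$\|f(s)1_O\|_{BV(\mathbb R^d)}+\|P(p)\|_{L^{d/(d-1)}(\Omega)}\le C(1+\mathcal D)^{1/2}.\tag{5.3}$$
*If $\Gamma_D=\emptyset$, the mean of $P(p)$ is subtracted in (5.3).*

*Proof.* For DG we have $\nabla_hG(p)=\sum_iD_iG(s)(y_i+\rho_ig+R\tilde p_i)$ and $j_\sigma\le d_\sigma+C|[\tilde p]|$. For FV we have $\nabla_hG(p)=0$, and upstream weighting gives $j_\sigma\le Cd_\sigma+\sum_i\mu_{i,\sigma}|Y_{i,\sigma}|$. With (2.1), this proves (5.1).

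For the first bound in (5.2), apply Lemma 2.4 to $(p_K,r)$ and $(p_L,r)$, where $r=\min(p_K,p_L)$ componentwise. For the second, choose $i$ with $s_{i,K}\ge1/N$. Then
$$m(p_K)\le p_{i,K}+NB\le m(p_L)+Cj_\sigma+NB.$$
Exchange $K$ and $L$, and use that $m-P$ is bounded in each rock.

By Cauchy–Schwarz, $\sum_\sigma\int_\sigma j_\sigma\le C(1+\mathcal D)^{1/2}$. This bounds the total variations of $f(s)1_O$ and $P(p)$, and also $\|P(p)\|_{L^1(\Gamma_D)}$. The Sobolev–Poincaré inequality in $BV(\Omega)$ gives (5.3). ∎

Let $\psi\in C^1(\mathbb R^d)$ vanish on $\Gamma_D$, and let $\psi_h$ be its interpolant, defined like $p_h^D$. Put $\Psi_i=p_i^D-\rho_ig\cdot x$. Then $\|u_i\|_{L^2}^2\le C\mathcal D$, and
$$a_i(p;\psi_h)=-(u_i,\nabla\psi)+o(1)\mathcal D^{1/2},\tag{5.4}$$
$$\sum_ia_i(p;\tilde p_i)=\mathcal D+\sum_i(u_i,\nabla\Psi_i)+o(1)\mathcal D^{1/2}.\tag{5.5}$$
Here $o(1)$ is bounded and tends to zero with $h$, uniformly in $p$.

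For DG, these identities hold because $\psi_h$ has no jumps and the gradients of the interpolants converge. For FV, use
$$\tilde p_{i,L}-\tilde p_{i,K}=Y_{i,\sigma}-\big(\Psi_i(x_L)-\Psi_i(x_K)\big)$$
and the expansion $\psi(x_L)-\psi(x_K)=d_\sigma(\nabla\psi\cdot n_\sigma+o(1))$ on the diamond, which holds for $\Psi_i$ as well.

Finally, (3.1) and (5.3) give
$$(q(s),\tilde p)\le\int_\Omega\big(q_{\rm tot}P(p)+W(s)-q(s)\cdot p_h^D\big)\le C(1+\mathcal D)^{1/2}.\tag{5.6}$$

### Proof of Theorem 2(a)

Fix the mesh, $\tau$ and $s^{n-1}$. Constants may now depend on them.

*The case $\varepsilon>0$.* The residual $\mathcal R(p)$ of (4.1) is continuous in $p$. By Lemma 2.1(c),
$$(S(p)-s^{n-1})\cdot p\ge s^{n-1}\cdot(m(p)\mathbf 1-p)-B.$$
With (5.5) and (5.6), this gives
$$\langle\mathcal R(p),\tilde p\rangle\ge\frac\tau2\mathcal D+\int_\Omega\phi\,s^{n-1}\cdot(m(p)\mathbf 1-p)-C,\tag{5.7}$$
with $C$ independent of $\varepsilon$. The integral is nonnegative. Moreover, $\mathcal D\ge c\varepsilon\|\tilde p\|_h^2-C$, where $\|v\|_h^2=\|\nabla_hv\|_{L^2}^2+|v|_J^2$.

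If $\Gamma_D\ne\emptyset$, then $\|\cdot\|_h$ is a norm. So (5.7) is positive on large spheres, and Brouwer's theorem gives a zero of $\mathcal R$.

If $\Gamma_D=\emptyset$, then $\langle\mathcal R(p),\mathbf 1\rangle=0$, so it suffices to work on the subspace $\sum_i\int_\Omega p_i=0$. Assume inductively that the masses $\int_\Omega\phi s_i^{n-1}$ are positive, and let $b\in\mathbb R^N$ be the mean of $p$. The integral in (5.7) is at least
$$\sum_i(m(b)-b_i)\int_\Omega\phi s_i^{n-1}-C\|p\|_h\ge c|b|-C\|p\|_h.$$
So the right side of (5.7) again tends to infinity, and a solution exists. The new masses are positive: if $s_i^n\equiv0$, then $\theta_i(s^n)=0$, and $v=1$ in (4.1) gives a contradiction.

*FV with $\varepsilon=0$.* Let $\varepsilon\to0$ in the solutions $p^\varepsilon$ just found. By (5.7) and (5.3), $\mathcal D$ and all $m(p_K^\varepsilon)$ stay bounded. Along a subsequence, $s_K^\varepsilon\to s_K$ and $p_{i,K}^\varepsilon\to p_{i,K}\in[-\infty,\infty)$. By Lemma 2.1(c), $p_{i,K}=-\infty$ implies $s_{i,K}=0$.

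Suppose that $p_i$ has an infinite limit on at least one side of a face $\sigma$. We claim that
$$s_{i,K}=s_{i,L}=0\quad\text{and}\quad\mu_{i,\sigma}Y_{i,\sigma}\to0.\tag{5.8}$$
If exactly one limit is finite, that side is eventually upstream, and $\mu_{i,\sigma}Y_{i,\sigma}^2\le C$ forces its mobility to tend to zero. So in every case both saturations vanish and $\mu_{i,\sigma}\to0$. Then $|\mu_{i,\sigma}Y_{i,\sigma}|\le C\mu_{i,\sigma}^{1/2}\to0$.

By Lemma 2.1(c), there is $M$ such that $S_i(p)=0$ whenever $p_i\le m(p)-M$ in case (E1), or $p_i\le p_w-M$ in case (E2). Raising such pressures to that threshold does not change $S(p)$.

In case (E2) we also have $S_w>0$ on $\mathbb R^N$. By the previous remark and compactness, a finite $p_{w,K}$ then implies $s_{w,K}>0$. By (5.8), finiteness of $p_w$ spreads to all cells. It starts from $\Gamma_D$ or, if $\Gamma_D=\emptyset$, from a cell with $s_{w,K}>0$, which exists by the mass argument above.

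In both cases, replace the infinite limits by a sufficiently negative number. The resulting $p$ satisfies $S(p_K)=s_K$. By (5.8), its fluxes are the limits of those of $p^\varepsilon$. So it solves (4.1) with $\varepsilon=0$. ∎

## 6. Proof of Theorems 1 and 2(b)

Let $p_h,s_h$ and the associated fields take their $n$-th values on $(t_{n-1},t_n]$, and put $s_h(0)=s^0$. We pass to subsequences without relabeling.

### Step 1. Energy bound

The definition of $S$ gives $F(s^n)-F(s^{n-1})\le p^n\cdot(s^n-s^{n-1})$. Let $E_h$ be $E$ with $p_h^D$ in place of $p^D$. Testing (4.1) with $\tilde p_i^n$ and summing gives
$$E_h(s^n)+\int_0^{t_n}\sum_ia_i(p_h;\tilde p_{i,h})\le E_h(s^0)+\int_0^{t_n}\!\!\int_\Omega\big(q_{\rm tot}P(p_h)+W(s_h)-q(s_h)\cdot p_h^D\big).\tag{6.1}$$
Since $E_h$ is bounded, (5.5) and (5.6) yield $\int_0^T\mathcal D_h\,dt\le C$.

### Step 2. Compactness of the saturations

Summing (4.1) with $v=\psi_h$ and using (5.4), we obtain
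$$\sup_t\Big|(\phi(s_{i,h}(t)-s_i^0),\psi)-\int_0^t\big((u_{i,h},\nabla\psi)+(q_i(s_h),\psi)\big)\Big|\to0.\tag{6.2}$$
The fluxes are bounded in $L^2(Q)$. By Arzelà–Ascoli and a diagonal argument, $s_h(t)\rightharpoonup s(t)$ in $L^2(\Omega)$ for every $t$. The limit is weakly continuous and takes values in $\Delta$.

Given $\eta>0$, use Proposition 2.2 to approximate the identity of $\Delta$ within $\eta$ by an element of $\mathcal A^N$, in each rock. Extend $s_h$ by zero, and let $\varrho_r$ be a spatial mollifier of radius $r$. By (5.3),
$$\|s_h-\varrho_r*s_h\|_{L^1(Q)}\le C\eta+C_\eta r.$$
For fixed $r$, $\varrho_r*s_h\to\varrho_r*s$ pointwise and boundedly. Hence $s_h\to s$ in $L^1(Q)$. By boundedness the convergence holds for every finite exponent, and we may assume it holds almost everywhere.

In the same way, density and (5.2) show that for $f\in C(\Delta)$ and any face off the interface,
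$$|f(s_K)-f(s_L)|\le\eta+C_\eta j_\sigma.\tag{6.3}$$
Interface diamonds have total volume $O(h)$. So for FV, $\|s_h^{(i)}-s_h\|_{L^1(Q)}\le C\eta+C_\eta h$. For DG put $s_h^{(i)}=s_h$. In both cases we may assume that, almost everywhere,
$$s_h^{(i)}\to s,\qquad\mu_{i,h}\to\lambda_i(s),\qquad\kappa_h\to\kappa.$$

### Step 3. Pressures and fluxes

By (5.3), $P(p_h)$ converges weakly in $L^2(0,T;L^{d/(d-1)}(\Omega))$ to some $P_\infty$. Define $p_i=P_\infty+\omega_i(s)$. Then (W1) holds by Lemma 2.1(b), and $\widehat P=P_\infty$ because $\sum_{j,k}\chi_j\chi_k\pi_{jk}=0$.

Hence $G(p_h)\rightharpoonup\widehat G$ for every $G\in\mathcal G$. By Proposition 2.3,
$$s_{i,h}p_{i,h}=s_{i,h}P(p_h)+s_{i,h}\omega_i(s_h)\rightharpoonup s_ip_i.$$

The fields $z_{i,h}=\mu_{i,h}^{1/2}y_{i,h}$ are bounded in $L^2(Q)$. Let $z_i$ be a weak limit. Define
$$\nabla p_i=\rho_ig+\lambda_i(s)^{-1/2}z_i\quad\text{on }\{s_i>0\},$$
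and $\nabla p_i=0$ elsewhere. Then
$$u_{i,h}=-\mu_{i,h}^{1/2}\kappa_hz_{i,h}\rightharpoonup-\lambda_i(s)\kappa(\nabla p_i-\rho_ig)=u_i.$$
Now (6.2) and density give (W3).

By (2.1), the quotient $D_iG(s_h^{(i)})/\mu_{i,h}^{1/2}$, read as zero where its numerator vanishes, is bounded and converges almost everywhere. Therefore
$$D_iG(s_h^{(i)})\,y_{i,h}\rightharpoonup D_iG(s)(\nabla p_i-\rho_ig)\quad\text{in }L^2(O\times(0,T)).\tag{6.4}$$
For FV, the left side is restricted here to the diamonds of faces interior to $O$.

### Step 4. The chain rule

Fix a rock $O$, a function $G\in\mathcal G$ and a field $w\in C^1(\overline Q)^d$. Using inner traces, put
$$X_h=\int_0^T\Big(\int_{\partial O}G(p_h)\,w\cdot n-\int_OG(p_h)\operatorname{div}w\Big).$$
We claim that
$$X_h\to\int_0^T\!\!\int_O\sum_iD_iG(s)\nabla p_i\cdot w.\tag{6.5}$$
Taking $w$ with compact support in $O$ then proves (W2). Below, $\sum'_\sigma$ runs over the faces interior to $O$.

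*DG.* On such a face, $[G(p_h)]=\sum_i\gamma_i[\tilde p_{i,h}]$, where $\gamma_i$ is the mean of $\partial_iG$ on the segment $[p_K,p_L]$. Integrate by parts in each cell and use the definition of $R$. This gives
$$X_h=\int_0^T\!\!\int_O\sum_iD_iG(s_h)(y_{i,h}+\rho_ig)\cdot w+\int_0^T\sum_i{\sum_\sigma}'\int_\sigma[\tilde p_{i,h}]\,b_{i,\sigma}\cdot n_\sigma+O(h^{1/2}),$$
where
$$b_{i,\sigma}=\{\Pi(D_iG(s_h)w)\}-\gamma_iw$$
and $\Pi$ is the $L^2$ projection onto $V_h^d$. The $O(h^{1/2})$ term collects the lifting contributions from faces on $\partial O$. It has this size because $\Pi$ is bounded in $L^\infty$ and $\sum_{\sigma\subset\partial O}\|[v]\|_{L^1(\sigma)}\le Ch^{1/2}|v|_J$.

Choose $f\in\mathcal A$ with $|f-D_iG|\le\eta$, and put $Z=f(s_h)w$. Since $f\circ S$ is Lipschitz,
$$|b_{i,\sigma}|\le C\eta+|\{\Pi Z-Z\}|+C_\eta|[\tilde p_h]|.$$
The standard estimate $d_\sigma\|\Pi Z-Z\|_{L^2(\sigma)}^2\le Ch^2\|\nabla Z\|_{L^2(K)}^2$ and (5.1) give
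$$\Big({\sum_\sigma}'d_\sigma\|b_{i,\sigma}\|_{L^2(\sigma)}^2\Big)^{1/2}\le C\eta+C_\eta h(1+\mathcal D_h)^{1/2}.$$
By Cauchy–Schwarz, the face sum in $X_h$ is at most $C\eta+C_\eta h$ in absolute value. Since $\eta$ is arbitrary, (6.4) gives (6.5).

*FV.* Here
$$X_h=\int_0^T{\sum_\sigma}'\big(G(p_L)-G(p_K)\big)\int_\sigma w\cdot n_\sigma.$$
By (5.2), replacing the face mean of $w$ by its diamond mean costs $O(h)$. Lemma 2.4, with $r=\min(p_K,p_L)$, gives
$$\Big|G(p_L)-G(p_K)-\sum_iD_iG(s^{[i]})(p_{i,L}-p_{i,K})\Big|\le C\eta j_\sigma+C_\eta j_\sigma^2,$$
where $s^{[i]}$ is the state on the side with the larger $p_i$.

That side differs from the upstream side only if $|p_{i,L}-p_{i,K}|\le Cd_\sigma\le Cj_\sigma$. By (6.3), the same bound therefore holds with $s_\sigma^{(i)}$ in place of $s^{[i]}$. By (5.1), these errors contribute at most $C\eta+C_\eta h$ to $X_h$. What remains is the integral over the interior diamonds of
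$$\sum_iD_iG(s_h^{(i)})(y_{i,h}+\rho_iM_hg)\cdot w.$$
Now (6.4) and (4.2) give (6.5).

### Step 5. Boundary and interface conditions

By (6.5) and Green's formula for $\widehat G$,
$$\int_0^T\!\!\int_{\partial O}G(p_h)\,w\cdot n\to\int_0^T\!\!\int_{\partial O}\widehat G\,w\cdot n.\tag{6.6}$$
For $f\in\mathcal A$, the traces of $f(s_h)$ are bounded, so they converge weakly to the trace of $f(s)$. The same holds for $f^2\in\mathcal A$, so the convergence is strong in $L^2$. By density of $\mathcal A$, the traces of $s_h$ converge to that of $s$ in $L^2(\partial O\times(0,T))$.

By (5.1), $j_\sigma\to0$ in $L^2((\Gamma\cup\Gamma_D)\times(0,T))$. By (5.2), the jump $J_h=P(p_K)-P(p_L)$ is bounded in that space. Orient the faces of $\Gamma$ from the $+$ side to the $-$ side. Sum (6.6) for $G=P$ over the rocks, with $w$ vanishing near $\partial\Omega\setminus\Gamma_D$. This identifies the weak limit of $J_h$ as $\widehat P^+-\widehat P^-$ on $\Gamma$ and as $\widehat P-P(p^D)$ on $\Gamma_D$.

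On $\Gamma_D$, the first bound in (5.2) now gives $\widehat G=G(p^D)$ for all $G\in\mathcal G$. By density of $\mathcal A$ and (2.3), this is the Dirichlet condition in (W4).

On $\Gamma$, let $0\le\zeta\in C_c(U_i)$, and let $f\in C(\Delta)$ satisfy $f\ge\omega_i^-$. By (2.3) and $\zeta\le C\lambda_i^+$,
$$\zeta(s_h^+)\big(J_h+\omega_i^+(s_h^+)-f(s_h^-)\big)\le\zeta(s_h^+)(p_{i,h}^+-p_{i,h}^-)\le Cj_\sigma.$$
The function $\zeta\omega_i^+$ is continuous, so in the limit
$$\zeta(s^+)\big(p_i^+-\widehat P^--f(s^-)\big)\le0.$$
Since $\omega_i^-$ is upper semicontinuous, it is a decreasing limit of such functions $f$. Letting $\zeta$ run through a sequence of cutoffs exhausting $U_i$, we obtain $p_i^+\le p_i^-$ on $\{s_i^+>0\}$. Exchanging the sides completes (W4).

### Step 6. Energy inequality

For each $t$,
$$\liminf\int_0^t\mathcal D_h\ge\sum_i\int_0^t(\kappa z_i,z_i)\ge-\sum_i\int_0^t\!\!\int_\Omega u_i\cdot(\nabla p_i-\rho_ig).$$
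For DG, the first inequality is weak lower semicontinuity. For FV, $z_{i,h}$ is parallel to $n_\sigma$, so
$$d^{-1}|z_{i,h}|^2\ge2z_{i,h}\cdot z_i-M_hz_i\cdot z_i.$$
Multiply by $\kappa_h$, integrate and use (4.2).

Now take $n$ with $t\in(t_{n-1},t_n]$ in (6.1), and insert (5.5). On $(t,t_n)$ we drop the dissipation, and the other terms cost at most $C\tau^{1/2}$. The convex functional $E$ is weakly lower semicontinuous, and $E_h\to E$ uniformly. Since $W$ is bounded above and upper semicontinuous, Fatou's lemma gives $\limsup\iint W(s_h)\le\iint W(s)$. All remaining terms converge, and (W5) follows.

This proves Theorem 2(b). Applied to the conforming variant with $0<\varepsilon\to0$, it proves Theorem 1. ∎

## 7. Proof of Theorem 3

A *strong solution* is given by $\bar p\in W^{1,\infty}(Q)^N$ and $\bar s=S(\bar p)$ with the following properties:

- $\bar s_i\ge3\delta$ for all $i$ and some $\delta>0$;
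- (1.1) holds in each rock in the sense of distributions, and $\bar p=p^D$ on $\Gamma_D$;
- the normal fluxes $\bar u_i\cdot n$ match across $\Gamma$ and vanish on $\partial\Omega\setminus\Gamma_D$.

Under the hypotheses of the theorem, $\bar s$ is Lipschitz in each rock. So $\bar u_i$ is bounded and has bounded divergence. Such fields have bounded normal traces, for which Green's formula holds [An].

We use the relative energy method [Da]. Put
$$H(t)=\int_\Omega\phi\,\big(F(s)-F(\bar s)-\bar p\cdot(s-\bar s)\big).$$
By Taylor's formula near $\bar s$ and strict convexity away from it, $H$ is comparable to $\|s-\bar s\|_{L^2}^2$. We also have
$$H=E(s)-(\phi s,\bar p-p^D)+\int_\Omega\phi F^*(\bar p).$$
Use (W5) for the first term. For the second, test (W3) with $\bar p-p^D$, which is justified by mollifying in time. For the third, use $\nabla F^*=S$. We obtain
$$H(t)-H(0)\le\int_0^t\!\!\int_\Omega\Big(\sum_iu_i\cdot(\nabla p_i-\nabla\bar p_i)+q(s)\cdot(p-\bar p)-\phi(s-\bar s)\cdot\partial_t\bar p\Big).$$

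We cannot test the equation for $\bar s$ with $p-\bar p$, since $p$ need not be a Sobolev function. Instead we use $p^\delta-\bar p$, where $p_i^\delta=\widehat{G_i^\delta}$ comes from (2.4). By (W4), this test function vanishes on $\Gamma_D$. Adding the resulting identity gives
$$H(t)-H(0)\le\int_0^t\!\!\int_\Omega(I_1+I_2+I_3)+C\int_0^t\!\!\int_\Gamma|[p^\delta]|,\tag{7.1}$$
where
$$I_1=\sum_i\big(u_i\cdot(\nabla p_i-\nabla\bar p_i)-\bar u_i\cdot(\nabla p_i^\delta-\nabla\bar p_i)\big),$$
$$I_2=q(s)\cdot(p-\bar p)-q(\bar s)\cdot(p^\delta-\bar p),$$
$$I_3=\phi\,\partial_t\bar p\cdot\big(S'(\bar p)(p^\delta-\bar p)-(s-\bar s)\big).$$
The Jacobian $S'(\bar p)$ is symmetric and annihilates $\mathbf 1$. On the tangent space of $\Delta$ it is the inverse of the Hessian $F''(\bar s)$. We split $Q$ into $\mathcal F=\{|s-\bar s|\ge\delta\}$ and its complement.

*Outside $\mathcal F$.* Here all $s_i>2\delta$, so $p^\delta=p$ and $\nabla p^\delta=\nabla p$. Modulo $\mathbf 1$,
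$$p-\bar p=F''(\bar s)(s-\bar s)+O(|s-\bar s|^2).$$
Since $(q(s)-q(\bar s))\cdot\mathbf 1=0$, we get $I_2+I_3\le C|s-\bar s|^2$. Also,
$$I_1\le-c|\nabla p-\nabla\bar p|^2+C|s-\bar s|\,|\nabla p-\nabla\bar p|\le C|s-\bar s|^2.$$

*On $\mathcal F$.* Put $X^2=\sum_i\lambda_i(s)|\nabla p_i|^2$. By (W2) and (2.1), $|\nabla p^\delta|\le CX$, so $I_1\le-cX^2+C(1+X)$. The vector $p^\delta-\widehat P\mathbf 1$ is bounded, so $I_3\le C$. In $I_2$ the two terms $q_{\rm tot}\widehat P$ cancel and $W$ is bounded above, so $I_2\le C$.

*The interface term.* Apply (W4) to a phase with $s_i^+\ge1/N$, and then to one with $s_i^-\ge1/N$. This gives $|[\widehat P]|\le C$, so $[p^\delta]$ is bounded. By (W4), $[p^\delta]$ vanishes wherever all $s_i^\pm\ge\delta$.

In each rock choose $f\in\mathcal A$ with $0\le f\le1$, equal to $1$ on $\{\min_is_i\le\delta\}$ and to $0$ on $\{\min_is_i\ge2\delta\}$. The $W^{1,1}$ trace inequality and (W2) give
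$$\int_\Gamma|[p^\delta]|\le C\sum_O\int_{\partial O}f(s)\le C\sum_O\int_O\big(f(s)+|\nabla f(s)|\big)\le C\int_\Omega1_{\mathcal F}(1+X).$$

The total integrand on $\mathcal F$ is therefore at most
$$-cX^2+C(1+X)\le C\le C\delta^{-2}|s-\bar s|^2.$$
Thus (7.1) gives $H(t)\le H(0)+C\int_0^tH$, and Gronwall's lemma proves the estimate. If $s^0=\bar s(0)$, every subsequential limit in Theorem 2 equals $\bar s$, so the whole sequence converges. ∎

## References

- [AD] H. W. Alt, E. DiBenedetto, Nonsteady flow of water and oil through inhomogeneous porous media, *Ann. Scuola Norm. Sup. Pisa* 12 (1985).
- [An] G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, *Ann. Mat. Pura Appl.* 135 (1983).
- [BBG] P. Bénilan, L. Boccardo, T. Gallouët, R. Gariepy, M. Pierre, J. L. Vázquez, An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations, *Ann. Scuola Norm. Sup. Pisa* 22 (1995).
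- [BCET] S. Bassetto, C. Cancès, G. Enchéry, Q.-H. Tran, Upstream mobility finite volumes for the Richards equation in heterogenous domains, arXiv:2101.08077.
- [BCH] K. Brenner, C. Cancès, D. Hilhorst, Finite volume approximation for an immiscible two-phase flow in porous media with discontinuous capillary pressure, *Comput. Geosci.* 17 (2013).
- [CGLM] C. Cancès, T. O. Gallouët, M. Laborde, L. Monsaingeon, Simulation of multiphase porous media flows with minimizing movement and finite volume schemes, arXiv:1802.01321.
- [CGM] C. Cancès, T. O. Gallouët, L. Monsaingeon, Incompressible immiscible multiphase flows in porous media: a variational approach, *Anal. PDE* 10 (2017), 1845–1876.
- [Ch] G. Chavent, A fully equivalent global pressure formulation for three-phase compressible flow, arXiv:0901.1462.
- [CJ] G. Chavent, J. Jaffré, *Mathematical Models and Finite Elements for Reservoir Simulation*, North-Holland, 1986.
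- [CP] C. Cancès, M. Pierre, An existence result for multidimensional immiscible two-phase flows with discontinuous capillary pressure field, *SIAM J. Math. Anal.* 44 (2012), 966–992.
- [Da] C. M. Dafermos, The second law of thermodynamics and stability, *Arch. Rational Mech. Anal.* 70 (1979).
- [DE] D. A. Di Pietro, A. Ern, *Mathematical Aspects of Discontinuous Galerkin Methods*, Springer, 2012.
- [EG] R. Eymard, T. Gallouët, H-convergence and numerical schemes for elliptic problems, *SIAM J. Numer. Anal.* 41 (2003).
- [EGH] R. Eymard, T. Gallouët, R. Herbin, Finite volume methods, in *Handbook of Numerical Analysis* VII, North-Holland, 2000.
- [EHM] R. Eymard, R. Herbin, A. Michel, Mathematical study of a petroleum-engineering scheme, *M2AN* 37 (2003).
- [FS] P. Fabrie, M. Saad, Existence de solutions faibles pour un modèle d'écoulement triphasique en milieu poreux, *Ann. Fac. Sci. Toulouse* (6) 2 (1993), 337–373.
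- [GJP] S. Gómez, A. Jüngel, I. Perugia, Structure-preserving local discontinuous Galerkin method for nonlinear cross-diffusion systems, arXiv:2406.17900.
- [GRC] V. Girault, B. Riviere, L. Cappanera, Convergence of a finite element method for degenerate two-phase flow in porous media, arXiv:2001.08859.
- [KL] D. Kröner, S. Luckhaus, Flow of oil and water in a porous medium, *J. Differential Equations* 55 (1984).
- [Sh] V. Shelukhin, A degenerate parabolic system for three-phase flows in porous media, *Ann. Math. Blaise Pascal* 14 (2007), 243–254.
- [SRC] G. Sosa Jones, B. Riviere, L. Cappanera, Existence and convergence of a discontinuous Galerkin method for the incompressible three-phase flow problem in porous media, arXiv:2110.08368.
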